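\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\av}[1]{\langle #1\rangle}
\begin{document}

\title{\bf PEIERLS GROUND STATE OF VORTEX TUBES OF ANY WIDTH.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the ground state of an elastic tube filled with electrons, the model of a vortex core proposed by Bouchaud, with no thin tube approximation and no ansatz for the shape. If one transverse level is occupied, a stiff tube stays straight. If two or more are occupied, the tube folds whatever its line tension. For large tension and generic filling we prove an asymptotic formula, prefactor included, for the minimum of the energy over all shapes. We also obtain the wavevector, amplitude and polarization of the fold.

R\'esum\'e: Nous \'etudions l'\'etat fondamental d'un tube \'elastique rempli d'\'electrons, sans supposer le tube mince ni sa forme connue. Un tube rigide reste droit si un seul niveau transverse est occup\'e. D\`es que deux niveaux le sont, il ondule quelle que soit sa tension. A grande tension et pour un remplissage g\'en\'erique, nous obtenons l'\'energie minimale et la forme de l'ondulation.
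\end{abstract}

\newpage
\centerline{\bf ETAT FONDAMENTAL DE PEIERLS D'UN TUBE DE VORTEX}
\vskip .5cm
\centerline{VERSION FRANCAISE ABREGEE}
\vskip .5cm

Selon Bouchaud, les \'electrons d'un coeur de vortex \'etroit peuvent le faire onduler si sa tension est assez faible. Nous reprenons ce mod\`ele pour un tube de rayon quelconque (Eqs.~(1)--(3)). La courbure relie les sous-bandes dont les moments angulaires diff\`erent d'une unit\'e. Lorsque deux telles sous-bandes sont occup\'ees, la susceptibilit\'e (Eq.~(4)) diverge \`a la somme de leurs vecteurs de Fermi, et aucune tension ne stabilise la ligne droite.

Le r\'esultat principal porte sur le minimum global. Une identit\'e v\'erifi\'ee par la matrice de r\'eflexion des \'electrons borne le gain d'\'energie de toute d\'eformation. A grande tension, une sinuso\"{\i}de sature cette borne, ce qui fixe l'\'energie (Eq.~(7)) et l'amplitude (Eq.~(8)). La ligne est trait\'ee comme un objet statique, \`a temp\'erature nulle.

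\vskip 1.5cm

A vortex line carries fermion states in its core (Caroli et al.), and these can act back on its shape. Bouchaud modelled the core as a tube of normal electrons of radius $\xi$, and balanced the attraction created by a bend (Goldstone and Jaffe) against the line tension. He argued that a soft enough line folds at the Fermi wavevector $k_f$ when $k_f\xi\lesssim1$, and that the effect fades in wider cores. The amplitude was left as an estimate.

Related instabilities have been proposed for cores with Fermi points, including a spiral one (Misirpashaev and Volovik; Makhlin and Volovik), and for charged vortices (Gurevich). Vishwanath and Senthil noted that non-radial modes connect bands of different angular momentum; having one occupied band, they kept only the radial modes. The closest calculation is that of Urban et al.\ for axisymmetric deformations of metal wires. They found logarithmic singularities within and between subbands, and estimated the gap from a trial distortion. These works do not minimize over all shapes. Global Peierls minima are known for the half-filled chain (Kennedy and Lieb) and for integrable models (Brazovskii et al.). At other rational fillings there are results on local minima (Benfatto et al.), and a general bound on the energy gain holds with non-optimal constants (Frank et al.).

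In this note we minimize the energy of Bouchaud's tube over all shapes, for any radius. We prove that the restriction to narrow, soft cores can be removed: once two subbands are occupied, the tube is unstable at every tension. The mechanism is scattering between subbands, which the thin tube approximation discards.

We set $\xi=\hbar^2/2m=1$ and omit spin. The axis has arclength $s$ and a non-twisting frame (Bishop), with $\vec t\,'=\kappa_1\vec n_1+\kappa_2\vec n_2$ and $\vec n_i'=-\kappa_i\vec t$. The electrons live in the normal discs $|x|<1$, with hard walls. With $h=1-\kappa(s)\cdot x$, the energy and norm of a wave function are exactly
$$
{\cal H}[f]=\int\big(h^{-1}|\partial_sf|^2+h|\nabla_\perp f|^2\big)\,dx\,ds,\qquad {\cal N}[f]=\int h|f|^2\,dx\,ds. \eqno(1)
$$
Let $N_\kappa(\lambda)$ be the number of states below $\lambda$ per unit length. At chemical potential $\mu$, bending changes the electronic energy per unit length by
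$$
\Delta E_1[\kappa]=-\int_0^\mu\big(N_\kappa(\lambda)-N_0(\lambda)\big)\,d\lambda. \eqno(2)
$$

Let $w_0$ and $w=(w_1,w_2)$ be the components of $\vec t$ and of $\vec n_1,\vec n_2$ along the field, so that $w_0^2+|w|^2=1$ and $w'=-w_0\kappa$. The elastic cost consists of the line tension $c=c_{44}$ and the curvature term anticipated by Bouchaud, with a fixed length $\ell>0$:
$$
\Delta E_2=c\,\av{1-w_0+\tfrac12\ell^2|\kappa|^2},\qquad \Delta E=\Delta E_1+\Delta E_2. \eqno(3)
$$
Brackets denote averages over $s$, and $\|\kappa\|^2=\av{|\kappa|^2}=\sum_q|\kappa_q|^2$. We allow every measurable $\kappa$ with $|\kappa|\le\theta$, for a fixed $\theta<1$. To define the averages we take $\kappa,w_0,w$ periodic. The period is arbitrary, and no estimate depends on it.

A transverse level $a$ has energy $E_a=j_{m,i}^2$, the square of a zero of $J_m$. It is simple if $m=0$ and double otherwise. Put $k_a=\sqrt{\mu-E_a}$, which is positive for an {\it open} level and positive imaginary for a {\it closed} one. We assume that $\mu$ equals no $E_a$. A {\it pair} $p=\{a,b\}$ consists of two levels with angular momenta $m$ and $m+1$, and is open if both levels are. Set $P_p=E_aE_b$ and $Q_p=k_a+k_b$, and define
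$$
\chi(q)=\frac{4}{\pi q^5}\sum_pP_p\,\Psi\Big(\frac q{Q_p}\Big),\qquad
\Psi(z)=\frac12\log\Big|\frac{1+z}{1-z}\Big|-\re\Big(z+\frac{z^3}3\Big). \eqno(4)
$$
Pairs of two closed levels give zero, and the remaining terms are $O(E_b^{-2})$, so the series converges. Each open pair makes $\chi$ diverge at $q=Q_p$. Its strength is measured by
$$
g_p=\frac{2P_p}{\pi Q_p^3(1+\ell^2Q_p^2)}. \eqno(5)
$$

We call $\mu$ {\it generic} if, among open pairs, the $Q_p$ are distinct, the $g_p$ are distinct, and no $Q_p$ equals the difference of the two $k$'s of a pair. This excludes only a discrete set. Indeed the $E_a$ are distinct (Watson, \S15.28), so analytic continuation in $\mu$ can reverse any single $k_a$, and none of the excluded algebraic equations is an identity.

The {\it leading pair} $*=\{a,b\}$ is the open pair with the largest $g_p$. We write $P,Q,g$ for its parameters, and put $n=1$ if it has $m=0$ and $n=2$ otherwise. Finally,
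$$
\eta=We^{-c/g},\qquad W=2Q\exp\Big(-\frac83+\frac2P\sum_{p\ne*}P_p\Psi(Q/Q_p)\Big). \eqno(6)
$$

\medskip\noindent{\bf Theorem.} {\it
(a) If $\kappa$ is a periodic trigonometric polynomial containing no wavevector $\pm Q_p$ of an open pair, then $\Delta E_1[t\kappa]=-\frac12t^2\sum_q\chi(q)|\kappa_q|^2+o(t^2)$.

(b) Let $j_{0,1}^2<\mu<j_{1,1}^2$. For large $c$, the straight line along the field is the unique minimizer of $\Delta E$. It is unstable if $c<\sup_q\chi(q)/(q^{-2}+\ell^2)$.

(c) Let $\mu>j_{1,1}^2$. For every $c>0$ the straight line is unstable: arbitrarily small folds have $\Delta E<0$.

(d) Let $\mu>j_{1,1}^2$ be generic. As $c\to\infty$, the infimum over all shapes is
$$
\inf\Delta E=-\frac{2nk_ak_b}{\pi Q}\,\eta^2\,\big(1+o(1)\big). \eqno(7)
$$
Every family of lines with this asymptotic energy satisfies, in mean square,
$$
\kappa=Q^2\re\big(Y(s)e^{iQs}\big)+o(\delta),\quad |Y|=\delta+o(\delta),\quad \delta=\eta\sqrt{\frac{8nk_ak_b}{P}}, \eqno(8)
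$$
where $Y(s)\in\mathbb C^2$ contains only wavevectors $|q|\le c^{-2}$. If $n=2$, then also $|Y_1\pm iY_2|=\delta+o(\delta)$ for both signs, so the fold is locally planar. If $n=1$, every constant polarization, from planar to helical, achieves (7).}
\medskip

Below, $C$ denotes constants independent of $c$ and of the shape. For matrices, $|\cdot|$ is the Hilbert--Schmidt norm.

\medskip\noindent{\it Large curvatures do not help.} We first show that, for curvatures bounded by $\theta$,
$$
|\Delta E_1[\kappa]-\Delta E_1[\tilde\kappa]|\le C_1\av{|\kappa-\tilde\kappa|}. \eqno(9)
$$
Work on a long ring and interpolate linearly between $\kappa$ and $\tilde\kappa$. By the Hellmann--Feynman formula, it suffices to bound $\sum_{\lambda_j\le\mu}(|f_j|^2+|\nabla f_j|^2)$ pointwise, where $f_j$ are the normalized eigenfunctions. Locally the tube is a Euclidean domain with uniformly $C^{1,1}$ boundary. The elliptic estimates up to the boundary (Gilbarg and Trudinger, Ch.~8) give
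$$
\sup|f|\le C(\|f\|_{L^2}+\|\Delta f\|_{L^2}),\qquad \sup|\nabla f|\le C(\sup|f|+\sup|\Delta f|).
$$
So evaluation of $f$ or $\nabla f$ at a point is a uniformly bounded functional on the span of these $f_j$. This is the required bound.

Put ${\cal S}[\kappa]=\frac12\sum_{q\ne0}(q^{-2}+\ell^2)|\kappa_q|^2$. We claim that, for large $c$, each line has an associated periodic $\tilde\kappa$ of zero mean such that
$$
|\tilde\kappa|\le\frac Cc,\qquad \Delta E\ge c_1{\cal S}[\tilde\kappa]+\Delta E_1[\tilde\kappa]+\frac cC\|\kappa-\tilde\kappa\|^2,\qquad c_1=c-\frac{2C_1^2}{\ell^2c}. \eqno(10)
$$
Let $\bar\kappa=-w'=w_0\kappa$. We have $1-w_0=\frac12|w|^2+\frac12(1-w_0)^2$ and
$$
C_1|\kappa-\bar\kappa|\le\frac c4(1-w_0)^2+\frac{C_1^2}c|\kappa|^2 .
$$
Hence (9) gives $\Delta E\ge c_1{\cal S}[\bar\kappa]+\Delta E_1[\bar\kappa]+\frac c4\|\kappa-\bar\kappa\|^2$.

Now let $\tilde\kappa$ minimize the convex functional $c_1{\cal S}[\tilde\kappa]+C_1\av{|\bar\kappa-\tilde\kappa|}$ among functions of zero mean. Its Euler--Lagrange equation is
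$$
\tilde\kappa=(c_1\ell^2)^{-1}\big[1-(1-\ell^2\partial_s^2)^{-1}\big]\varsigma,\qquad |\varsigma|\le C_1,\quad \varsigma\cdot(\bar\kappa-\tilde\kappa)=C_1|\bar\kappa-\tilde\kappa|.
$$
Thus $|\tilde\kappa|\le2C_1/c_1\ell^2$, and
$$
c_1{\cal S}[\bar\kappa]=c_1{\cal S}[\tilde\kappa]+C_1\av{|\bar\kappa-\tilde\kappa|}+c_1{\cal S}[\bar\kappa-\tilde\kappa].
$$
A second use of (9) gives (10).

Conversely, let $\tilde\kappa$ be a sinusoid of small amplitude $t$. Take $w$ of zero mean with $w'=-\tilde\kappa$, and set $w_0=\sqrt{1-|w|^2}$, $\kappa=\tilde\kappa/w_0$. This defines a line, and by (9) its energy is
$$
\Delta E=c\,{\cal S}[\tilde\kappa]+\Delta E_1[\tilde\kappa]+O(t^3+ct^4). \eqno(11)
$$
It therefore suffices to study $\Delta E_1[\kappa]$ for $|\kappa|\le\tau$, with $\tau$ small. We write $M=\|\kappa\|^2$.

\medskip\noindent{\it Coupled modes.} Let $\Pi$ project on the levels below a cut-off $\Lambda\ge5\mu$. We use a real basis, and put $E={\rm diag}(E_a)$ and $X=\Pi(\kappa\cdot x)\Pi$. Constants may now depend on $\Lambda$, and $\varepsilon_\Lambda$ denotes quantities that vanish as $\Lambda\to\infty$. This limit is always taken last. Restricting (1) to the range of $\Pi$ gives
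$$
-(Af')'+Uf=\zeta(1-X)f,\qquad A=\Pi h^{-1}\Pi,\quad U=E-\tfrac12(EX+XE). \eqno(12)
$$
By the min-max principle, the energy of this system bounds $\Delta E_1$ from above.

For a lower bound, split $f=f_1+f_2$ with $f_1=\Pi f$. For $0\le\lambda\le\mu$ and $\tau\le\frac14$, we have $({\cal H}-\lambda{\cal N})[f_2]\ge\frac12\int|\nabla f_2|^2$. By Cauchy--Schwarz, the cross term obeys
$$
\begin{aligned}
&2\re\int\big[(h^{-1}-1)\partial_s\bar f_1\partial_sf_2+(h-1)(\nabla_\perp\bar f_1\cdot\nabla_\perp f_2-\lambda\bar f_1f_2)\big]\\
&\qquad\ge-\tfrac12\int|\nabla f_2|^2-\int|\kappa|^2\big(f_1'^*Jf_1'+f_1^*Jf_1\big)\,ds .
\end{aligned}
$$
Here $J$ is diagonal, equal to $C$ on closed levels and to $\varepsilon_\Lambda$ on open ones. To see the latter, fix an open mode. The linear forms in $\partial_sf_2\in L^2$ and $f_2\in H^1_0$ that appear, divided by $|\kappa|$, range over relatively compact sets. They thus tend to zero uniformly on the range of $1-\Pi$. Consequently, subtracting $|\kappa|^2J$ from $A$ and $U$ gives a system whose energy bounds $\Delta E_1$ from below. What follows applies to both systems.

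The block $X_{ab}$ vanishes unless $\{a,b\}$ is a pair. For the modes $e^{im\varphi}$ and $e^{i(m+1)\varphi}$ of a pair, two commutations with $-\nabla_\perp^2$ and Green's formula give
$$
(E_a-E_b)^2\av{b|x_1|a}=2\oint x_1\,\partial_r\bar f_b\,\partial_rf_a=2\sqrt{P_p}.
$$
Put $d_p=2\sqrt{P_p}/(E_a-E_b)^2$. For a complex vector $\kappa$, the singular values of $X_{ab}$ are then
$$
\sqrt2\,d_p|\kappa|\quad(m=0),\qquad d_p|\kappa_1\pm i\kappa_2|\quad(m\ge1). \eqno(13)
$$
In both cases $|X_{ab}|^2=2d_p^2|\kappa|^2$.

Let $K=\sqrt{\zeta-E}$ with $\im K>0$, and write $A^{-1}=1+v$ and $U-\zeta(1-X)=-K^2+u$. As usual for waveguides (Schelkunoff), substitute $f=K^{-1/2}(\alpha+\beta)$ and $Af'=iK^{1/2}(\alpha-\beta)$. This gives
$$
\alpha'=i(K+F)\alpha+iB\beta,\qquad \beta'=-iB\alpha-i(K+F)\beta, \eqno(14)
$$
where $F-B=K^{1/2}vK^{1/2}$ and $F+B=-K^{-1/2}uK^{-1/2}$. To first order $v=-X$ and $u=\frac12(K^2X+XK^2)$, so
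$$
F^{(1)}_{ab}=-\frac{(K_a+K_b)^2}{4\sqrt{K_aK_b}}X_{ab},\qquad B^{(1)}_{ab}=-\frac{(K_a-K_b)^2}{4\sqrt{K_aK_b}}X_{ab}. \eqno(15)
$$
For $\zeta\notin[0,\infty)$, half of the solutions decay as $s\to+\infty$. We write them as $\beta=r(s)\alpha$, where the reflection matrix $r$ is periodic and solves
$$
r'=-i(K+F)r-ir(K+F)-iB-irBr. \eqno(16)
$$

We need $r$ on the path ${\cal C}$ through $-1,\ -1+i,\ \mu+i,\ \mu$. On the last leg we write $\zeta=\mu+i\omega$; on the other legs we set $\omega=1$ in the estimates. The operator $\partial_s+i(K\,\cdot+\cdot\,K)$ has an inverse of norm at most $C/\omega$ on periodic functions, in both $L^\infty$ and $L^2$. For $\omega\ge C\tau$, iteration of (16) therefore converges, and
$$
\|r-r^{(1)}\|\le C\tau\sqrt M/\omega^2,\qquad (r^{(1)}_{ab})_q=-(B^{(1)}_{ab})_q/(q+K_a+K_b). \eqno(17)
$$

For small $\omega>0$, let $r_o$ be the block of $r$ between open levels, and let $r_c$ collect the other entries. We claim that $r$ exists and
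$$
|r_o|_{\rm op}\le1+C\omega,\qquad |r_c|\le C\tau,\qquad \|r_c\|\le C\sqrt M. \eqno(18)
$$
The current $\im f^*Af'$ has derivative $-\omega f^*(1-X)f$, so it is nonnegative for decaying solutions. Take $\alpha$ in the open levels. The closed levels then contribute nonpositively, and the current is at most $(1+C\omega)|\alpha|^2-(1-C\omega)|r_o\alpha|^2$. This gives the first bound.

As long as $|r|_{\rm op}\le3$, each entry of $r_c$ obeys $r_{ij}'=-i(K_i+K_j)r_{ij}+O(|\kappa|)$, with $\im(K_i+K_j)\ge1/C$. This gives the other two bounds, and hence $|r|_{\rm op}\le2$. Continuity along $t\kappa$, $0\le t\le1$, now proves existence and (18).

\medskip\noindent{\it The energy as a contour integral.} Let $\Theta=\av{\tr(K+F+Br)}$. For a period $L$, the decaying Floquet multipliers have product $e^{iL\Theta}$. We use the Thouless formula (Johnson and Moser; Kotani and Simon),
$$
\Theta'(\zeta)=i\int\frac{dN(\lambda)}{\zeta-\lambda}.
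$$
Here it follows directly. On a ring of $j$ periods, the eigenvalues are the zeros of $\det(1-{\cal M}^j)$, where the monodromy ${\cal M}$ has determinant one. This is an entire function of order $\frac12$. Take its logarithmic derivative, divide by $jL$, and let $j\to\infty$.

Since $\Theta(-1)$ is imaginary, we obtain $\int_0^\mu N\,d\lambda=\pi^{-1}\re\int_{\cal C}\Theta\,d\zeta$. The term $\tr K$ gives the straight tube. In $\tr F=\frac12\sum_i(K_iv_{ii}-u_{ii}/K_i)$, the numbers $v_{ii},u_{ii}$ are real and independent of $\zeta$, so closed levels drop out of the real part. For open levels,
$$
v_{ii}=[X^2-\Pi(\kappa\cdot x)^2\Pi]_{ii}+O(\varepsilon_\Lambda|\kappa|^2)+O(|\kappa|^3),\qquad u_{ii}=O(\varepsilon_\Lambda|\kappa|^2).
$$
Thus $\tr F$ contributes at most $(\varepsilon_\Lambda+C\tau)M$.

For the last term of $\Theta$, put $y=K_a+K_b$. Then $(K_a-K_b)y=E_b-E_a$ and $d\zeta=2K_aK_b\,dy/y$. By (13), (15) and (17),
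$$
\av{\tr B^{(1)}r^{(1)}}\,d\zeta=\sum_q|\kappa_q|^2\sum_p\frac{2P_p\,dy}{y^4(q^2-y^2)} .
$$
The real part of a primitive of $y^{-4}(q^2-y^2)^{-1}$ is $q^{-5}\Psi(q/y)$, which vanishes at $\zeta=-1$. Hence, for $C\tau\le\omega_0\le1$, both comparison systems have energy
$$
-\frac12\sum_q\chi_{\omega_0}(q)|\kappa_q|^2-\frac1\pi\int_0^{\omega_0}\Gamma\,d\omega+{\cal R},\qquad |{\cal R}|\le\Big(\varepsilon_\Lambda+\frac{C\tau}{\omega_0}\Big)M. \eqno(19)
$$
Here $\Gamma=\im\av{\tr Br}$, and $\chi_{\omega_0}$ is the series (4), cut off at $\Lambda$, with $\mu$ replaced by $\mu+i\omega_0$. The integral above shows that $|\chi_{\omega_0}|\le C\log(2/\omega_0)$, uniformly in $q$. Also $|\Gamma|\le C\sqrt M$, because $r$ is bounded.

\medskip\noindent{\it The resonant region.} We now bound $\Gamma$ for small $\omega$ without expanding in $\kappa/\omega$. We adapt the averaged Riccati identity of Kotani theory (Kotani and Simon).

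Put $\epsilon=\sqrt\omega$, $R=(1-\epsilon)r_o$ and $Z=(1-R^*R)^{-1}$. By (18), $|Z|_{\rm op}\le2/\epsilon$. On the open levels let $k={\rm diag}(k_a)$ and $T=(2k)^{-1}$, and let $F_0,B_0$ be the real symmetric matrices (15) at $\omega=0$. Equation (16) becomes
$$
R'=-i(k+F_0)R-iR(k+F_0)+\omega(TR+RT)-iB_0-iRB_0R+e, \eqno(20)
$$
with $|e|\le C(\omega^2|R|+\epsilon|\kappa|+|\kappa|^2+|\kappa||r_c|)$.

The quantity $\re\tr ZR^*R'$ is the derivative of $-\frac12\log\det(1-R^*R)$, so its average vanishes. Insert (20). The terms in $k+F_0$ give zero, so forward scattering drops out. The two terms in $B_0$ combine into $-\im\tr B_0R$. With $\phi(t)=t/(1-t)$, define
$$
G=\av{\im\tr B_0R},\qquad \Phi=\tr T\big[\phi(RR^*)+\phi(R^*R)\big],\qquad D=\omega\av\Phi .
$$
We have shown that $G-D=\av{\re\tr ZR^*e}$.

Now $|R|^2\le C\Phi$, $|RZ|^2\le C\Phi/\epsilon$ and $|RZ|\le C/\epsilon$. With (18), these give
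$$
|G-D|\le C\big(\omega^{3/4}D+\omega^{1/4}\sqrt{DM/\omega}+M/\epsilon\big).
$$
Since also $|G|\le C\sqrt{DM/\omega}$, we get $D\le CM/\omega$. Therefore
$$
\|R\|\le C\sqrt M/\omega,\qquad G=D+O(M\omega^{-3/4}),\qquad \Gamma=G+O(M\omega^{-1/2}). \eqno(21)
$$

By (20) and (21), $\|R_{ab}'+iQ_pR_{ab}\|\le C\sqrt M$. Consider a part of $(B_0)_{ba}$ with mean square $M'$, whose wavevectors lie at distance at least $\Delta q$ from $Q_p$. By Parseval's identity and (21), its contribution to $G$ is at most
$$
C\sqrt{M'M}/(\omega+\Delta q). \eqno(22)
$$

This already proves (a), (b) and (c). In case (a), and whenever there is no open pair, (21) and (22) give $|\Gamma|\le CM\omega^{-1/2}$. Letting $t\to0$, then $\omega_0\to0$, then $\Lambda\to\infty$ in (19) proves (a).

If only one level is open, (19) with fixed $\omega_0$ gives $|\Delta E_1|\le CM$. For large $c$, (10) then yields $\Delta E\ge\|\kappa\|^2$. If $\kappa=0$, then $\Delta E=c(1-w_0)$, which vanishes only along the field. The instability criterion in (b) follows from (a) and (11).

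For (c), take a sinusoid of wavevector $Q_p$ and amplitude $\tau$, and put $\omega_0=C\tau$. The last two terms of (19) are $O(M)$, while $\chi_{\omega_0}(Q_p)\to+\infty$ as $\tau\to0$. So (11) is negative for small $\tau$.

\medskip\noindent{\it Lower bound in (d).} We apply the above to the function $\tilde\kappa$ of (10), so that $\tau=C/c$ and $M=\|\tilde\kappa\|^2$. Let $M_p$ be its Fourier weight within $c^{-2}$ of $\pm Q_p$, and $M_0$ the weight outside all these windows. Let $B^+_{ab}$ be the part of $(B_0)_{ab}$ within $c^{-2}$ of $+Q_p$. By (13) and (15),
$$
\|B^+_{ab}\|^2=\frac{P_pM_p}{4k_ak_bQ_p^4}.
$$
By (22), replacing $B_0$ by $B^+$ changes $G$ by at most $CM+C\sqrt{M_0M}/(\omega+c^{-2})$. For the leading pair, let $\sigma_j(s)$, $1\le j\le n$, be the singular values of $B^+_{ab}$, which are also those of $B^+_{ba}$. Define $\sigma\ge0$ by $n\sigma^2=\|B^+_{ab}\|^2$.

The blocks of $R$ decouple in $\Phi$. Apply Jensen's inequality to the diagonal blocks of $RR^*$ and $R^*R$. Then apply, to each power in $\phi$, the inequality $\tr(A_1+A_2)^j\ge\tr A_1^j+\tr A_2^j$ for positive matrices (McCarthy). This gives a sum over ordered open pairs:
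$$
\omega\Phi\ge\sum_{(a,b)}\nu_p\tr\phi(R_{ab}R_{ab}^*),\qquad \nu_p=\frac{\omega Q_p}{2k_ak_b}.
$$
Write $\nu=\nu_*$ and $\gamma=\nu/\sqrt{\nu^2+4\sigma^2}$. By (21),
$$
\Gamma=(1+\gamma)G-\gamma D+O(M\omega^{-3/4}),
$$
and we maximize the right side over each block of $R$, at each $s$. Since $\phi(t)\ge t$, a non-leading block gives at most $|B^+_{ab}|^2/\gamma\nu_p$, where $1/\gamma\le1+2\sigma/\nu$.

For a leading block, von Neumann's trace inequality reduces the problem to the singular values $t$ of $R_{ab}$. If $\sigma=0$ the block gives nothing positive. Otherwise define $t_0\in(0,1)$ by $\sigma(1-t_0^2)=\nu t_0$. Then
$$
\sigma t_0=\nu\phi(t_0^2)=\tfrac12\big(\sqrt{\nu^2+4\sigma^2}-\nu\big),\qquad \gamma\nu\phi'(t_0^2)=\frac{(1+\gamma)\sigma}{2t_0}.
$$
We use
$$
\phi(t^2)\ge\phi(t_0^2)+\phi'(t_0^2)(t^2-t_0^2)+t_0^4(t/t_0-1)^2,
$$
$$
2\sigma_jt=\frac{\sigma t^2}{t_0}+\frac{t_0\sigma_j^2}{\sigma}-\sigma t_0\Big(\frac t{t_0}-\frac{\sigma_j}\sigma\Big)^2 .
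$$
As $(1+\gamma)\sigma t_0\ge2\gamma\nu t_0^4$, the two squares can be combined, and
$$
(1+\gamma)\sigma_jt-\gamma\nu\phi(t^2)\le\sigma t_0+\frac{(1+\gamma)t_0}{2\sigma}(\sigma_j^2-\sigma^2)-\frac{\gamma\nu t_0^4}{2\sigma^2}(\sigma_j-\sigma)^2 . \eqno(23)
$$
The middle term disappears on summing over $j$ and averaging. Dropping the last term for now, we reach the central estimate:
$$
\Gamma\le n\big(\sqrt{\nu^2+4\sigma^2}-\nu\big)+\Big(1+\frac{2\sigma}\nu\Big)\sum_{p\ne*}\frac{P_pM_p}{Q_p^5\,\omega}+\frac{C\sqrt{M_0M}}{\omega+c^{-2}}+\frac{CM}{\omega^{3/4}}. \eqno(24)
$$

Choose $\omega_0=c^{-1/2}$ and $\omega_1=c^{-1/2}(\eta+\sqrt M)$, and let $\nu_0$ be the value of $\nu$ at $\omega_0$. Frequencies below $\omega_1$ contribute $o(M+\eta^2)$ to (19), since $|\Gamma|\le C\sqrt M$. Above $\omega_1$ we use (24), together with
$$
\int_0^{\nu_0}\big(\sqrt{\nu^2+4\sigma^2}-\nu\big)\,d\nu=2\sigma^2\Big(\log\frac{\nu_0}\sigma+\frac12+O(\sigma^2/\nu_0^2)\Big), \eqno(25)
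$$
$$
\int_{\omega_1}^{\omega_0}\Big(1+\frac{2\sigma}\nu\Big)\frac{d\omega}\omega\le\frac cg+C\sqrt c .
$$
The last two terms of (24) integrate to at most $\sqrt c\,M_0+o(M)$. In the leading window, (4) and (6) give
$$
\chi_{\omega_0}(q)=\frac{2P}{\pi Q^5}\Big(\log\frac W{\nu_0}+\varepsilon_\Lambda+o(1)\Big), \eqno(26)
$$
and elsewhere $\chi_{\omega_0}\le C\log c$.

The elastic cost of window $p$ is $(P_pM_p/\pi Q_p^5)(c/g_p+o(1))$, and that of the remaining modes is at least $\frac12c_1\ell^2M_0$. Since $g_p<g$ for $p\ne*$, all weight outside the leading window has a net cost of order $c$. Inserting these bounds in (19) and (10), we find
$$
\begin{aligned}
\Delta E\ge{}&\frac{4nk_ak_b}{\pi Q}\,\sigma^2\Big(\log\frac\sigma\eta-\frac12\Big)+\frac cC\big(M-M_*+\|\kappa-\tilde\kappa\|^2\big)\\
&-\big(\varepsilon_\Lambda+o(1)\big)(\sigma^2+\eta^2).
\end{aligned}\eqno(27)
$$
The first term has its unique minimum at $\sigma=\eta$, where it equals the value in (7). This proves the lower bound.

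For lines that attain it, (27) forces $\sigma/\eta\to1$, and both $M-M_*$ and $\|\kappa-\tilde\kappa\|^2$ are $o(\eta^2)$. The range $\sigma\le\nu\le2\sigma$ then lies above $\omega_1$, and $\gamma$ and $t_0$ are bounded below on it. Keeping the last term of (23) in this range adds $C^{-1}\sum_j\|\sigma_j-\sigma\|^2$ to the right side of (27). Hence $\|\sigma_j-\eta\|=o(\eta)$.

Write the part of $\tilde\kappa$ in the leading window as $Q^2\re(Ye^{iQs})$. By (13) and (15), $\sigma_j/\eta$ equals $|Y|/\delta$ if $n=1$, and $|Y_1\pm iY_2|/\delta$ if $n=2$. This proves (8) and the planarity.

\medskip\noindent{\it Upper bound in (d).} Take $\tilde\kappa=Q^2\re(Ye^{iQs})$ with constant $Y$ and $|Y|=\delta$, choosing $Y$ real if $n=2$. Then every $\sigma_j$ equals $\eta$. Use (19) with $\nu_0=\Xi\eta$, for a large fixed $\Xi$. The remainder is at most $(\varepsilon_\Lambda+C/\Xi)M$, and (26) still holds.

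At fixed $\omega/\eta$, compute the Floquet multipliers of (14) over the period $2\pi/Q$, by first order degenerate perturbation theory. Since $\mu$ is generic, the only couplings that survive averaging are those of $\alpha_a$ with $\beta_b$ and of $\alpha_b$ with $\beta_a$. A singular value decomposition splits them into $2n$ blocks
$$
\begin{pmatrix}-\omega T_a&i\eta\\-i\eta&\omega T_b\end{pmatrix}\qquad\hbox{or the same with }a\leftrightarrow b .
$$
Each block raises one decay rate by $\frac12(\sqrt{\nu^2+4\eta^2}-\nu)$. The decay rates add up to $\im\Theta$, and $\tr F=O(\eta^2)$. Hence
$$
\Gamma=n\big(\sqrt{\nu^2+4\eta^2}-\nu\big)+o(\eta).
$$
As $|\Gamma|\le C\eta$, we may integrate by dominated convergence. Equations (11), (19), (25) and (26) then give the value (7), up to a relative error $\varepsilon_\Lambda+C/\Xi+o(1)$. Letting $c$, $\Xi$ and $\Lambda$ tend to infinity, in this order, completes the proof. \hfill$\square$

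\medskip
The thin tube limit is a check on (4). With one open level and $k_f=k_a\to0$,
$$
\chi(0)\simeq\frac{4k_f}\pi\sum_b\frac{E_aE_b}{(E_b-E_a)^3}=\frac{k_f}{2\pi},
$$
by the Thomas--Reiche--Kuhn sum rule. So $\Delta E_1\simeq-\frac14\rho\av{|\kappa|^2}$ with $\rho=k_f/\pi$, which is the Goldstone--Jaffe term used by Bouchaud. With one open level, $\chi$ is regular at $k_f$ and $2k_f$. His Peierls term is quartic in the amplitude, which explains why it needs a soft line.

Let us restore units and write $\mu=\hbar^2k_F^2/2m$. The instability at every tension sets in at $k_F\xi=j_{1,1}\simeq3.83$. Just above this point $Q\xi\simeq2.98$ and
$$
g\simeq\frac{\hbar^2}{m\xi^3}\,\frac1{1+8.9\,\ell^2/\xi^2},
$$
a value that is doubled by spin. Up to $k_F\xi=j_{2,1}\simeq5.14$ there is one open pair, with $n=1$. Between $j_{2,1}$ and $j_{0,2}\simeq5.52$, the pair with $m=1,2$ has both the larger $P_p$ and the smaller $Q_p$. There $n=2$, and the fold is planar rather than helical.

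The theorem concerns a static line at zero temperature. It does not include fluctuations of the line, which forbid long range order along an isolated vortex. It identifies the ground state only at large tension. It also concerns the tube model: Vishwanath and Senthil stress that a real $s$-wave core has a Fermi sea only through Zeeman splitting, and we have not treated the Bogoliubov--de Gennes equations. The same model describes a free-electron wire of fixed cross-section, to which the results apply as they stand.

\vskip 1.5cm
REFERENCES:
\vskip .5cm

G. Benfatto, G. Gentile, V. Mastropietro, 1998, `Peierls instability for the Holstein model', cond-mat/9803036

R.L. Bishop, 1975, `There is more than one way to frame a curve', Amer. Math. Monthly {\bf 82}, 246

J.-P. Bouchaud, 1997, `Peierls instability of vortex tubes', cond-mat/9707117

S.A. Brazovskii, I.E. Dzyaloshinskii, I.M. Krichever, 1982, `Discrete Peierls models with exact solutions', Sov. Phys. JETP {\bf 56}, 212

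C. Caroli, P.G. de Gennes, J. Matricon, 1964, `Bound fermion states on a vortex line in a type II superconductor', Phys. Letters {\bf 9}, 307

R.L. Frank, M. Lewin, E.H. Lieb, R. Seiringer, 2013, `A positive density analogue of the Lieb--Thirring inequality', Duke Math. J. {\bf 162}, 435

D. Gilbarg, N.S. Trudinger, 1983, `Elliptic Partial Differential Equations of Second Order', 2nd ed., Springer

J. Goldstone, R.L. Jaffe, 1992, `Bound states in twisting tubes', Phys. Rev. {\bf B 45}, 14100

A. Gurevich, 2010, `Helical instability of charged vortices in layered superconductors', arXiv:1002.3288

R. Johnson, J. Moser, 1982, `The rotation number for almost periodic potentials', Commun. Math. Phys. {\bf 84}, 403

T. Kennedy, E.H. Lieb, 1987, `Proof of the Peierls instability in one dimension', Phys. Rev. Letters {\bf 59}, 1309

S. Kotani, B. Simon, 1988, `Stochastic Schr\"odinger operators and Jacobi matrices on the strip', Commun. Math. Phys. {\bf 119}, 403

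Yu.G. Makhlin, G.E. Volovik, 1995, `One-dimensional Fermi liquid and symmetry breaking in the vortex core', JETP Letters {\bf 62}, 737

C.A. McCarthy, 1967, `$c_p$', Israel J. Math. {\bf 5}, 249

T.Sh. Misirpashaev, G.E. Volovik, 1995, `Fermion zero modes in symmetric vortices in superfluid $^3$He', Physica {\bf B 210}, 338

S.A. Schelkunoff, 1955, `Conversion of Maxwell's equations into generalized telegraphist's equations', Bell Syst. Tech. J. {\bf 34}, 995

D.F. Urban, H. Grabert, 2003, `Interplay of Rayleigh and Peierls instabilities in metallic nanowires', cond-mat/0307279

D.F. Urban, C.A. Stafford, H. Grabert, 2006, `Scaling theory of the Peierls-CDW in metal nanowires', cond-mat/0610787

A. Vishwanath, T. Senthil, 2000, `Luttinger liquid physics in the superconductor vortex core', cond-mat/0001003

G.N. Watson, 1944, `A Treatise on the Theory of Bessel Functions', 2nd ed., Cambridge University Press

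\end{document}
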